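\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{t_{\rm dis}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Sharp Relaxation Rates]
{Sharp Relaxation Rates for Smooth Time-Periodic Flows in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a smooth incompressible flow can homogenize a
scalar with diffusivity $\kappa\ll1$ in a two-dimensional container
with no-slip walls. The time needed is always at least of order
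$\kappa^{-1/3}$, and every container carries a $C^\infty$
time-periodic flow, independent of $\kappa$, which attains this order.
Steady flows in a planar container need time of order $\kappa^{-1}$.
On every closed orientable surface, and in every container if slip is
allowed, we construct a $C^\infty$ time-periodic flow with dissipation
time of order $\kappa^{-1/7}$. No smooth time-periodic flow with a
non-hyperbolic interior periodic orbit does better. The same upper
bounds hold for the porous medium equation. The proofs rest on a
general criterion for relaxation which needs neither a mixing rate nor
spectral information.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed at which a smooth time-periodic flow can
drive a diffusing scalar to equilibrium. Let $M$ be a smooth compact
connected oriented Riemannian surface, possibly with boundary, for
instance $\bbT^2$ or a smooth bounded planar domain. By a {\it flow}
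we mean a divergence-free vector field $u(x,t)$ tangent to
$\partial M$. We consider
\begin{equation}\label{eq}
\partial_t\phi+u\cdot\nabla\phi=\kappa\Delta\phi,\qquad \phi(\cdot,0)=\phi_0,
\end{equation}
with Neumann boundary conditions and $0<\kappa\ll1$. A change of the
time variable turns \eqref{eq} into the equation with unit diffusivity
and the fast flow $Au(x,At)$, where $A=\kappa^{-1}$. The mean
$\bar\phi_0$ is conserved, and $\|\cdot\|$ will denote the
$L^2(M)$-norm.

\begin{definition}
The {\it dissipation time} $\td(\kappa)$ of $u$ is the infimum of all
$t$ such that $\|\phi(t)-\bar\phi_0\|\le\frac12\|\phi_0-\bar\phi_0\|$
for every $\phi_0\in L^2(M)$.
\end{definition}

One always has $\td\le C\kappa^{-1}$, and a steady or time-periodic
flow is {\it relaxation-enhancing} when $\td=o(\kappa^{-1})$.
Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} characterized
steady flows with this property. Kiselev, Shterenberg and Zlato\v s
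\cite{KSZ} did so for time-periodic flows, and found one which is
Hamiltonian at each instant, although no steady Hamiltonian flow is
relaxation-enhancing. Their example is a steady flow viewed from a
moving frame, so it relaxes exactly as fast as that steady flow. This
leaves the question of how much can be gained from periodic time
dependence.

Several answers are known. For steady Hamiltonian flows on surfaces,
the enhanced dissipation rate is at most of order $\kappa^{1/3}$ even
after the first integrals are discarded \cite{BCM}. The shortest time
scale available to Lipschitz flows, $|\log\kappa|$, is attained by
flows that are random in time \cite{BBPS}, and by the time-periodic
flow of Elgindi, Liss and Mattingly \cite{ELM} on $\bbT^2$, which is
Lipschitz but not $C^1$. See \cite{CIRS} for a survey, and \cite{JZ}
for a smooth exponentially mixing flow on $\bbT^3$. Much less is known
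about smooth time-periodic flows in two dimensions. The smooth
Bernoulli maps of \cite{Ka,GK} come without a rate. The maps of
\cite{PSS} mix polynomially, but they have finite smoothness, and the
passage from mixing to dissipation in \cite{CDE,FI} is not sharp. The
recent proofs of positive entropy for the standard map \cite{OA,Sl} do
not exclude elliptic islands, and one island is enough to prevent
relaxation enhancement.

Our first result settles the question when the fluid adheres to the
walls.

\begin{theorem}\label{wall}
Let $\partial M\ne\emptyset$.

{\rm (i)} There is a $1$-periodic flow $u\in C^\infty(M\times\bbR)$,
vanishing on $\partial M$, such that $\td(\kappa)\le C\kappa^{-1/3}$
for all small $\kappa$.

{\rm (ii)} Every flow which vanishes on $\partial M$ and is bounded in
$C^2(M)$ uniformly in time, periodic or not, satisfies
$\td(\kappa)\ge c\kappa^{-1/3}$ for all small $\kappa$.
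\end{theorem}

Without the no-slip condition one can go well beyond the exponent
$1/3$.

\begin{theorem}\label{free}
Let $\partial M$ be empty or not.

{\rm (i)} There is a $1$-periodic flow $u\in C^\infty(M\times\bbR)$
such that $c\kappa^{-1/7}\le\td(\kappa)\le C\kappa^{-1/7}$ for all
small $\kappa$.

{\rm (ii)} If the period map of a smooth time-periodic flow has a
non-hyperbolic periodic point in the interior of $M$, then
$\td(\kappa)\ge c\kappa^{-1/7}$ for all small $\kappa$.
\end{theorem}

{\it Remarks.} 1. In the scaling of \cite{KSZ}, solutions decay as
$Ce^{-cA^{2/3}t}$ in Theorem \ref{wall}(i) and as $Ce^{-cA^{6/7}t}$ in
Theorem \ref{free}(i). For a steady flow in a planar domain the decay
rate stays bounded as $A\to\infty$, because the stream function is a
first integral.
\smallskip

2. It is known from experiments that no-slip walls slow down chaotic
mixing \cite{G}. For random stirring the predicted time scale is
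$\kappa^{-1/2}$ \cite{LT}, which is longer than the one in Theorem
\ref{wall}.
\smallskip

3. Our estimates depend only on the period map. On $\bbT^2$ this map
is a Hamiltonian diffeomorphism followed by a horizontal and a
vertical translation. Hence the flow in Theorem \ref{free}(i) can be
chosen Hamiltonian at each instant in the sense of \cite{KSZ}. In
planar domains this is automatic.
\smallskip

4. We do not prove that $1/7$ is the best exponent among all smooth
time-periodic flows. By Theorem \ref{free}(ii), a faster one would
have only hyperbolic interior periodic orbits, and we do not know
whether it exists.
\smallskip

The upper bounds follow from a general criterion. Let $u$ be a smooth
$1$-periodic flow with period map $f$, and let
\[
T=\kappa^{-\gamma},\qquad T_1=\kappa^{-\gamma_1},\qquad 0<\gamma_1<\gamma.
\]
Constants $c,C>0$ never depend on $\kappa$, and $o(\cdot)$ refers to
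$\kappa\to0$. We say that $Y$ is a {\it Lipschitz field up to sign} if
it is a Lipschitz map into tangent vectors modulo $v\sim-v$. Our first
assumption is a weak form of hyperbolicity.
\smallskip

{\it Condition 1. There are Lipschitz fields up to sign $Y^\pm$,
tangent to $\partial M$, open sets $B^\pm$, and $\lambda>1$ such that
\[
(f^{\pm1})_*Y^\pm=J^\pm Y^\pm\ \text{ a.e.},\qquad J^\pm\ge1,\qquad
J^\pm\ge\lambda\ \text{ on }B^\pm.
\]
There is a closed null set $\Sigma\supset\partial M$, disjoint from
$\overline{B^+}$, such that $M\setminus\Sigma$ is connected and the
orbit of every point of $M\setminus\Sigma$ contains a point of
$B^+\cap B^-$ at which $Y^+$ and $Y^-$ are linearly independent.}
\smallskip

The other two assumptions quantify the escape from the region where
hyperbolicity fails.
\smallskip

{\it Condition 2. For small $\kappa$ there are Lipschitz functions
$0\le W^\pm\le CT_1$ with $\kappa\|\nabla W^\pm\|_\infty^2=o(T_1)$,
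and a set $E$ on which $|Y^\pm|^2\le C\kappa T_1^2$, such that
\[
W^\pm-W^\pm\circ f^{\pm1}\ge c-C\one_E\qquad\text{on }M\setminus B^\pm.
\]}

{\it Condition 3. For small $\kappa$ there is a Lipschitz function
$0\le W\le CT$ with $\kappa\|\nabla W\|_\infty^2\le CT$ such that for
all real $\phi\in H^1(M)$,
\[
c\|\phi\|^2\le\int_M(W-W\circ f)\phi^2
+C\int_{B^+}\bigl(\phi^2+|Y^+\cdot\nabla\phi|^2\bigr)+C\kappa T\|\nabla\phi\|^2.
\]}

\begin{theorem}\label{main}
Conditions 1--3 imply $\td(\kappa)\le CT$ for all small $\kappa$.
\end{theorem}

The proof, in Section \ref{s2}, is a quantitative form of Hopf's
ergodicity argument. A solution becomes almost constant along $Y^+$.
If it loses little energy, then it is close to a solution of the
adjoint equation, which is almost constant along $Y^-$. It is
therefore small away from $\Sigma$, and Condition 3 prevents its
energy from remaining near $\Sigma$.

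In Section \ref{s3} we construct the flows, and in Section \ref{s4} we
verify the three conditions. The starting point is Thurston's
construction of pseudo-Anosov maps \cite{Th}. Such maps were proposed
for stirring in \cite{BAS}. The idea of smoothing them by slowing down
a local flow is due to Katok \cite{Ka} and Gerber and Katok \cite{GK},
and a saddle is replaced by a cycle of saddle connections in
\cite{BT}. In place of the infinitely flat fixed points of
\cite{Ka,GK} we insert explicit Hamiltonians that degenerate as little
as possible. Section \ref{s5} contains the lower bounds, and Section
\ref{s6} treats the porous medium equation.

\section{Proof of Theorem \ref{main}}\label{s2}

All solutions in this section are real and have mean zero. Let $S$ be
the solution operator of \eqref{eq} over one period, and let $\Phi_t$
be the flow map, so that $f=\Phi_1$. The adjoint $S^*$ corresponds to
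the flow $-u(x,-t)$, whose period map is $f^{-1}$. Testing \eqref{eq}
against $\Delta\phi$ gives
\begin{equation}\label{h1}
\frac d{dt}\|\nabla\phi\|^2+2\kappa\|\Delta\phi\|^2\le C\|\nabla\phi\|^2.
\end{equation}
Put $\phi_n=S^n\phi_0$ and $D_n=\kappa\|\nabla\phi_n\|^2$. Then
\begin{equation}\label{D}
\sum_{n\ge1}D_n\le C\|\phi_0\|^2,\qquad \|\phi_{n+1}\circ f-\phi_n\|^2\le CD_n.
\end{equation}
The first bound follows from \eqref{h1} and the energy identity. The
second is the comparison with the inviscid evolution from
\cite[Lemma 2.3]{KSZ}.

We begin by showing that differentiation along a Lipschitz field
nearly commutes with diffusion.

\begin{lemma}\label{comm}
Let $Y$ be a Lipschitz field up to sign which is tangent to
$\partial M$. Let $1\le\omega\le2$ satisfy
$\kappa\|\nabla\omega\|_\infty^2\le1$, and put
$G_n=\|Y\cdot\nabla\phi_n\|$. Then for $n\ge1$,
\[
\int\omega\,|f_*Y\cdot\nabla\phi_{n+1}|^2\le\int(\omega\circ f)\,|Y\cdot\nabla\phi_n|^2
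+C\bigl(D_n+G_n\sqrt{D_n}+\kappa\|\nabla\omega\|_\infty^2G_n^2\bigr).
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ write $\phi=\phi(n+t)$, which is smooth, and let
\[
Y_t=(\Phi_t)_*Y,\qquad \omega_t=\omega\circ f\circ\Phi_t^{-1},\qquad
g=Y_t\cdot\nabla\phi,\qquad Q=\nabla_{Y_t}\nabla\phi.
\]
The integrands below are even in $Y_t$, so the sign ambiguity plays no
role. Since $Y_t$ and $\omega_t$ are transported by the flow,
\[
\frac d{dt}\int\omega_tg^2=2\kappa\int\omega_t\,g\,Y_t\cdot\nabla\Delta\phi.
\]
Since $Y_t$ is Lipschitz,
\[
Y_t\cdot\nabla\Delta\phi=\dv Q+O(|\nabla^2\phi|+|\nabla\phi|),\qquad
Q=\nabla g+O(|\nabla\phi|).
\]
Differentiating the Neumann condition along $Y_t$ shows that
$|Q\cdot\hat n|\le C|g|$ on $\partial M$. We integrate $\dv Q$ by
parts, which produces the negative term
$-2\kappa\int\omega_t|\nabla g|^2$. Using this term, Young's
inequality, the trace inequality for $|g|$, and
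$\|\phi\|_{H^2}\le C\|\Delta\phi\|$, we obtain
\[
\frac d{dt}\int\omega_tg^2\le C\kappa\bigl(\|\nabla\phi\|^2+\|g\|\,\|\Delta\phi\|
+\|\nabla\omega\|_\infty^2\|g\|^2\bigr).
\]
By \eqref{h1}, $\kappa\|\nabla\phi\|^2\le CD_n$ and
$\kappa\int_0^1\|\Delta\phi\|\,dt\le C\sqrt{D_n}$. The case $\omega=1$
now gives $\sup_t\|g\|\le C(G_n+\sqrt{D_n})$. Inserting this and
integrating in time proves the lemma.
\end{proof}

\begin{lemma}\label{unst}
Assume Conditions 1 and 2, and let $\|\phi_0\|\le1$. Then
\[
\sum_{n\ge T/4}\int_{B^+}|Y^+\cdot\nabla\phi_n|^2\le CT_1.
\]
The same is true with $S^*,Y^-,B^-$ in place of $S,Y^+,B^+$.
\end{lemma}

\begin{proof}
We omit the superscript $+$. Let $\omega=1+W/(C_0T_1)$, where $W$ is
from Condition 2 and $C_0$ is so large that
$\omega\le\min\{2,(1+\lambda^2)/2\}$. If $\delta=c_0/T_1$ with $c_0$
small, then
\[
(1-\delta)\omega J^2-\omega\circ f\ge2\delta+c\one_B-CT_1^{-1}\one_E.
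\]
On $B$ this follows from $J\ge\lambda$, and elsewhere from $J\ge1$ and
Condition 2. Put $g_n=Y\cdot\nabla\phi_n$ and
$\mathcal E_n=\int\omega J^2g_n^2=\int\omega|f_*Y\cdot\nabla\phi_n|^2$.
We have
\[
T_1^{-1}\int_Eg_n^2\le CT_1D_n,\qquad
CG_n\sqrt{D_n}\le\delta G_n^2+C'T_1D_n,\qquad
\kappa\|\nabla\omega\|_\infty^2=o(\delta).
\]
Hence Lemma \ref{comm} yields
\[
\mathcal E_{n+1}+c\int_Bg_n^2\le(1-\delta)\mathcal E_n+CT_1D_n.
\]
Since $\mathcal E_1\le C/\kappa$ and $\delta T$ is of the order of a
positive power of $1/\kappa$, \eqref{D} gives $\mathcal E_n\le CT_1$
for $n\ge T/4$. Summing the last inequality over these $n$ finishes
the proof.
\end{proof}

\begin{lemma}\label{hopf}
Let $Y^\pm$ be linearly independent at an interior point
$z\in B^+\cap B^-$. Then $z$ has a neighborhood $O$ such that for all
$\phi,\psi\in H^1(M)$,
\[
\inf_{a\in\bbR}\int_O|\phi-a|^2\le C\Bigl(\|\phi-\psi\|^2
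+\int_{B^+}|Y^+\cdot\nabla\phi|^2+\int_{B^-}|Y^-\cdot\nabla\psi|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Take coordinates centered at $z$ in which $Y^+(z)$ and $Y^-(z)$ are
the two basis vectors. For a nearby point, let $(\xi_1,0)$ lie on its
$Y^-$-trajectory and $(0,\xi_2)$ on its $Y^+$-trajectory. By
Gronwall's inequality, near $z$ the map $(\xi_1,\xi_2)$ differs from
the identity by a map with small Lipschitz constant. It is thus a
bi-Lipschitz chart, and we let $O$ be a small square in it. By the
one-dimensional Poincar\'e inequality, $\phi$ is close in $L^2(O)$ to
a function of $\xi_2$, and $\psi$ to a function of $\xi_1$, with
squared errors bounded by the last two integrals. These two functions
are then close to each other. Averaging their difference in $\xi_1$
shows that the first is close to a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=\lceil LT\rceil$. It suffices to find $L\ge1$ and $\eta>0$,
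independent of $\kappa$, such that $\|\phi_0\|=1$ implies
$\|\phi_N\|^2<1-\eta$. Suppose that $\|\phi_N\|^2\ge1-\eta$, and let
$\psi_n=(S^*)^{N-n}\phi_N$. Since
$\langle\phi_n,\psi_n\rangle=\|\phi_N\|^2$ and
$\|\psi_n\|\le\|\phi_N\|$, we have
\[
\|\phi_n-\psi_n\|^2\le\|\phi_n\|^2-\|\phi_N\|^2\le\eta.
\]
Denote by $\operatorname{Av}$ the average over $N/3\le n\le2N/3$. Let
$z\notin\Sigma$, and choose $k\in\bbZ$ so that Lemma \ref{hopf}
applies at $f^k(z)$. We use it for $\phi_{n+k}$ and $\psi_{n+k}$,
estimate their derivatives by Lemma \ref{unst}, and return to time $n$
by \eqref{D}. As $T_1=o(N)$, this gives a neighborhood $O_z$ of $z$
with
\[
\operatorname{Av}\inf_a\int_{O_z}|\phi_n-a|^2\le C_z\eta+o(1).
\]
Let $K\subset M\setminus\Sigma$ be compact and connected, with
$K\supset B^+$ and $|K|\ge|M|/2$. Cover it by finitely many $O_z$ and
compare the constants on their overlaps. We obtain numbers $a_n$ such
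that $\operatorname{Av}\int_K|\phi_n-a_n|^2\le C_K\eta+o(1)$. Since
$\phi_n$ has mean zero, $|\int_K\phi_n|\le|M\setminus K|^{1/2}$. This
bounds $a_n$, and so
\begin{equation}\label{bulk}
\operatorname{Av}\int_{B^+}\phi_n^2\le C|M\setminus K|+C_K\eta+o(1).
\end{equation}

Now let $W$ be from Condition 3. Multiply \eqref{eq} by
$(W\circ f\circ\Phi_t^{-1})\phi(n+t)$ and integrate over one period.
Since $W\ge0$,
\[
\int W\phi_{n+1}^2-\int(W\circ f)\phi_n^2\le
C\kappa\|\nabla W\|_\infty\|\nabla\phi_n\|\le C\sqrt{TD_n}.
\]
Summation and \eqref{D} give
$\operatorname{Av}\int(W-W\circ f)\phi_n^2\le C(T+\sqrt{TN})/N$. We
insert this, \eqref{bulk}, \eqref{D}, and Lemma \ref{unst} into
Condition 3 to find
\[
c(1-\eta)\le CL^{-1/2}+C|M\setminus K|+C_K\eta+o(1).
\]
This is false for small $\kappa$ if we first choose $L$ large and
$|M\setminus K|$ small, and then $\eta$ small.
\end{proof}

\section{Construction of the flows}\label{s3}

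We first build a piecewise affine map with finitely many singular
points, and then replace a neighborhood of each by a smooth
Hamiltonian model.
\smallskip

{\it The affine map.} Cap each boundary circle of $M$ by a disc with a
marked center. Triangulate the resulting closed surface so that the
marked points lie inside distinct triangles. Place a small disc around
each vertex. Along each edge place a thin disc which overlaps the two
adjacent vertex discs, the thin discs being mutually disjoint. Let
$\alpha$ and $\beta$ be the unions of the boundaries of the vertex
discs and of the edge discs. Each component of the complement of
$\alpha\cup\beta$ is a $2p$-gon for some $p\ge1$.

We now use Thurston's construction \cite{Th}, \cite[Section 14.1]{FM}.
The cell decomposition dual to $\alpha\cup\beta$ consists of
quadrilaterals, and we may assume that the marked points are among its
vertices. Make each quadrilateral a unit square, crossed horizontally
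by $\alpha$ and vertically by $\beta$. This defines a flat structure
with transition maps $z\mapsto\pm z+\text{const}$, and with cone angle
$p\pi$ at the vertex dual to a $2p$-gon. The squares form horizontal
cylinders with cores in $\alpha$, and vertical cylinders with cores in
$\beta$. Let $k$ be a common multiple of their circumferences. The
shears $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\k&1\end{smallmatrix}\right)$ of these
cylinders define homeomorphisms $F_\alpha$ and $F_\beta$, which fix
the horizontal and the vertical edges, respectively.

Let $F=F_\beta F_\alpha$. Its derivative is a symmetric matrix with
positive entries and eigenvalues $\lambda^{\pm1}$, $\lambda>1$. Let
$(s_1,s_2)$ be local orthonormal coordinates along the expanding and
contracting eigenvectors, and put $\Lambda=\log\lambda$. Near each
vertex, $F$ is the time-one map of the Hamiltonian field
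\[
b=(\partial_2H,-\partial_1H),\qquad H=\Lambda s_1s_2,
\]
which has $p$ incoming and $p$ outgoing separatrices.

Fix a small $r>0$. At each vertex which is marked or has $p\ne2$, let
\[
t=\Lambda^{-1}\log(r/|s_2|),\qquad \theta=\Lambda^{-1}\log(r/|s_1|).
\]
In this section and the next, $t$ is the time since an orbit of $b$
crossed the entrance section $\{t=0\}$, and $\theta$ is the time until
it crosses the exit section $\{\theta=0\}$. Both may be infinite. For
small $h>0$ we call $\{|H|<h,\ t>0,\ \theta>0\}$ the {\it cross}. The
separatrices divide it into $2p$ sectors. In each of them the transit
time $t+\theta$ is a function of $H$, with derivative
$-1/(\Lambda H)$. We take $r$ so small that the regions
$\{t>-10,\ \theta>-10\}$ are disjoint and lie where $F$ is the
time-one map of $b$.
\smallskip

{\it The local models.} We use the following Hamiltonians, with area
form $dx\wedge dy$ and the indicated invariant set $\Sigma$.
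\begin{itemize}
\item[(C)] At an unmarked vertex with $p=1$, we take $H=y^2+x^3$ and
$\Sigma=\{0\}$.
\item[(S)] At an unmarked vertex with $p\ge3$, we take $H=yP(x)$ with
$P(x)=\prod_{j=1}^{p-1}(x-j)$, and $\Sigma=[1,p-1]\times\{0\}$. At a
marked vertex, for Theorem \ref{free}, we take $H=yP(x)$ with
$P(x)=\sin px$ on $(\bbR/2\pi\bbZ)\times[0,\infty)$, and
$\Sigma=\{y=0\}$.
\item[(W)] At a marked vertex, for Theorem \ref{wall}, we take
$H=y^2\sin px$ on the same half-cylinder, and $\Sigma=\{y=0\}$.
\end{itemize}
In each case $\{H=0\}\setminus\Sigma$ consists of $2p$ separatrices,
alternately incoming and outgoing. In (C) we put
$\rho=(x^6+y^4)^{1/12}$.

\begin{lemma}\label{model}
In each model one can choose entrance and exit sections, with
associated times $t,\theta$ and transit times $\tau(H)=t+\theta$, so
that the flow exists for four time units beyond the sections and the
following holds for small $|H|$.

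{\rm (a)} We have $|\tau'|\asymp|H|^{-1-a}$ and
$|\tau''|\le C|H|^{-2-a}$, where $a=\frac16,0,\frac12$ in {\rm (C),
(S), (W)}, respectively.

{\rm (b)} The vector field $V_0$ defined by $dt(V_0)=0$,
$d\theta(V_0)=1$ extends to a Lipschitz field on the cross. It is
tangent to the boundary circle, if there is one, vanishes on the
incoming separatrices, and equals $-b$ on the outgoing ones. In
{\rm (C)} we have $|V_0|+|b|\le C\rho^3$.
\end{lemma}

\begin{proof}
Since $dt\wedge dH$ is the area form, we have, with suitable signs,
\begin{equation}\label{V0}
V_0=\pm\nabla^\perp t/\tau'=-b\pm\nabla^\perp\theta/\tau'.
\end{equation}

The models (C) and (W) are homogeneous under
$(x,y)\mapsto(\ell^2x,\ell^3y)$ and $(x,y)\mapsto(x,\ell y)$,
respectively, and both dilations divide time by $\ell$. Orbits come
from infinity and return to it in finite time. Near an incoming
separatrix, the time since infinity equals
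\[
\int_{-\infty}^x\frac{d\xi}{2\sqrt{H-\xi^3}}\qquad\text{or}\qquad
\int_y^\infty\frac{d\xi}{p\sqrt{\xi^4-H^2}},
\]
so it is smooth there. The same holds for the time to infinity near an
outgoing separatrix. Take as sections the curves where these times
equal $5$. By homogeneity $\tau=\text{const}\cdot|H|^{-a}-10$ in each
sector, which gives (a). By \eqref{V0}, $V_0$ is $C^1$ off $\Sigma$
and has the stated values on the separatrices. It scales like $b$.
Thus its components are homogeneous of degrees $3,4$ in (C) and $1,2$
in (W). Their first derivatives have non-negative degrees and hence
are bounded. This proves (b).

In (S) we have $b=(P,-yP')$. Use sections $|y|=1$ on the vertical
separatrices, and sections $x=\text{const}$ close to $\Sigma$ on the
horizontal ones. If $x_-(H)$ and $x_+(H)$ are the abscissas of entry
and exit, then $t=\int_{x_-}^xd\xi/P(\xi)$. Therefore
\[
H\,dt=y\,dx-\frac{dH}{P'(x_-)},\qquad H\tau'=\frac1{P'(x_+)}-\frac1{P'(x_-)},
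\]
where a fraction is omitted if its separatrix is horizontal. Each
sector has at least one vertical separatrix, and
$P'(x_+)<0<P'(x_-)$ on these. So $H\tau'$ is smooth and non-zero up to
$H=0$. This gives (a), and shows that $V_0$ is smooth on the closure
of each sector. Its values on the separatrices follow from \eqref{V0}.
On a segment of $\Sigma$ between two saddles, $V_0$ is a constant
multiple of $b$. The constant is determined by $P'$ at these saddles,
so it is the same on both sides. This proves (b).
\end{proof}

{\it The surgery.} Let $h$ be small; it will be fixed in Section
\ref{s4}. In each sector choose a smooth monotone function $\tau(H)$
which equals the model transit time for $|H|\le h_1$, equals the flat
transit time for $|H|\ge h/2$, and satisfies
\begin{equation}\label{tau}
|\tau'|\ge1/(\Lambda h)\qquad\text{for }0<|H|<h.
\end{equation}
This is possible for small $h_1$, since the model transit time and its
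derivative blow up as $H\to0$. Multiply the area form of the model by
a smooth positive function, equal to $1$ for $|H|\le h_1$, so that the
transit time becomes $\tau$.

Remove the core $\{|H|\le h/2,\ t\ge2,\ \theta\ge2\}$ from the flat
cross. Glue in the model cross, identifying points outside the two
cores which have the same $(t,H)$ or $(\theta,H)$. The identifications
agree because the transit times do for $|H|\ge h/2$. They preserve
$H$, $b$, and the area form. We obtain a smooth surface diffeomorphic
to $M$, with a smooth area form. Let $f$ be the time-one map of $b$
near the new crosses, and $F$ elsewhere. Then $f$ is a $C^\infty$
area-preserving diffeomorphism.

\begin{lemma}\label{iso}
The map $f$ is isotopic to the identity. If {\rm (W)} is used, the
isotopy can be chosen to fix the boundary pointwise.
\end{lemma}

\begin{proof}
Near a marked vertex, each of $F_\alpha,F_\beta,F$ is the time-one map
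of a linear vector field. Compose it with the time $-1$ map of that
field multiplied by a cutoff. We get maps $F_\alpha',F_\beta',F'$
which are the identity on small discs around the marked vertices, and
which near these discs move points forward along the orbits of the
linear fields.

The map $F_\alpha'$ fixes the discs and the horizontal edges, whose
complement is a union of annuli. Relative to the discs, it is thus
isotopic to a product of Dehn twists about components of $\alpha$.
These twists are trivial, because each component bounds a disc without
marked points. The same applies to $F_\beta'$. The maps $F'$ and
$F_\beta'F_\alpha'$ differ only in annuli around the marked vertices.
The three linear flows map the positive quadrant into itself, so both
maps keep a ray of such a quadrant inside it. Hence they do not differ
by a twist, and $F'$ is isotopic to the identity relative to the
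discs.

Finally, compose $f$ with the backward flow of $b$ multiplied by a
cutoff which equals $1$ on $\{t>-2,\ \theta>-2\}$. In unit time this
deforms $f$ into a map which is the identity on the crosses, and which
agrees with $F'$ up to an isotopy near the unmarked vertices. In case
(W) the boundary does not move, since $b$ vanishes there.
\end{proof}

On a surface the isotopy may be taken smooth \cite{FM}. We recall
Moser's theorem \cite{Mo}, in the version with boundary \cite{Ba}: two
smooth area forms of equal total area differ by a diffeomorphism which
fixes the boundary pointwise, depends smoothly on parameters, and is
the identity when the forms coincide. We use it twice. First, it
identifies our surface with $M$, with the area forms agreeing up to a
constant factor. Second, it makes the isotopy area-preserving. After a
change of time the isotopy is stationary near both ends, so its
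velocity extends to a smooth $1$-periodic flow $u$ with period map
$f$. If (W) is used, then $u=0$ on $\partial M$.

\section{Verification of Conditions 1--3}\label{s4}

Let $Z$ be the union of the new crosses and $\Sigma$ the union of
their invariant sets. Put
\[
B^\pm=M\setminus\overline{Z\cup f^{\pm1}(Z)}.
\]
Then $M\setminus\Sigma$ is connected, and each orbit in it meets
$B^+\cap B^-$. Time reversal exchanges $t$ with $\theta$, $s_1$ with
$s_2$, and $V_0$ with $V_0+b$. It preserves all the properties used
below, so we only treat the sign $+$.

On $M\setminus Z$ we describe a tangent line by its slope
$\sigma=ds_2/ds_1$. In $Z$ we use $m=dt/dH$, which is preserved by
$Df$. Near the entrance and the exit, respectively, the formulas for
$t$, $\theta$, and $H$ give
\begin{equation}\label{slope}
m=-\frac{\sigma}{\Lambda^2s_2(s_2+\sigma s_1)},\qquad
\sigma=-\frac{s_2}{s_1}-\frac1{\Lambda^2s_1^2(\tau'-m)}.
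\end{equation}
The next lemma adapts the classical proof of regularity of invariant
directions \cite{HP}.

\begin{lemma}\label{line}
If $h$ is small, there is a $Df$-invariant line field on
$M\setminus\Sigma$ whose slope on $M\setminus Z$ is Lipschitz and
satisfies $|\sigma|\le1/10$.
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $h$. Start with the line field
given by $m=0$ in $Z$ and $\sigma=0$ outside $Z\cup f(Z)$. On the
remaining set $\{-1<\theta\le0,\ |H|<h\}$, let $\sigma$ be $1+\theta$
times the second expression in \eqref{slope} with $m=0$. That
expression vanishes for $|H|\ge h/2$, so by Lemma \ref{model} the
field is locally Lipschitz on $M\setminus\Sigma$. Let $\sigma_n$ be
the slope of its image under $f^n$. We show by induction that
$|\sigma_n|\le1/10$ and $|\nabla\sigma_n|\le K$ a.e.\ on
$M\setminus Z$, for some $K=K(h)$.

Let $z\notin Z$. If $f^{-1}(z)\notin Z$, then
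$\sigma_n=\lambda^{-2}\sigma_{n-1}\circ f^{-1}$ at $z$, and
$|\nabla\sigma_n|\le K/\lambda$. Otherwise $\sigma_n(z)$ is given by
the second formula in \eqref{slope}. Here $m$ is either zero or given
by the first formula at the point where the orbit entered. Hence
$|m|\le C$, and its derivatives in $(t,H)$ are at most $C(1+K)$. Since
$t=\tau(H)-\theta$, we have $|\nabla m|\le C(1+K)|\tau'|$ at $z$. Now
\eqref{tau} gives
\[
|\sigma_n|\le Ch,\qquad
|\nabla\sigma_n|\le C+C\sup\frac{|\tau''|}{|\tau'|^2}+Ch(1+K).
\]
The supremum is finite by Lemma \ref{model}(a). Choosing $h$ small and
then $K$ large closes the induction.

By the same formulas, the difference of two slopes is multiplied by
$\lambda^{-2}$ at each step outside $Z$, and by at most
$C|\tau'|^{-2}\le1/2$ at each passage through $Z$. The latter factor
tends to zero as the duration of the passage grows. A long orbit
contains many such steps or one long passage, so $\sigma_n$ converges
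uniformly. The limit is invariant and Lipschitz, and it extends to
$Z\setminus\Sigma$ by invariance.
\end{proof}

\begin{lemma}
Condition 1 holds, and $|Y^\pm|\le C\rho^3$ near the points of type
{\rm (C)}.
\end{lemma}

\begin{proof}
In $Z$, the invariant line has a slope $m$ which is Lipschitz in
$(t,H)$ and $1$-periodic in $t$. For $H\neq0$ it is spanned by
\[
V=\frac{V_0+\mu b}{1-\mu},\qquad \mu=\frac m{\tau'}.
\]
We have $d\theta(V)=1$, so $V$ is invariant under $Df$. Moreover
$|\mu|\le Ch$. The function $1/\tau'$ is Lipschitz and vanishes at
$H=0$, and $|\nabla t|/|\tau'|\le C|V_0|$ by \eqref{V0}. Hence $\mu$
and $V$ are Lipschitz on $Z$.

Let $Y^\flat=\pm(1,\sigma)$. It is Lipschitz on $M\setminus Z$, and by
invariance also on the part of $Z$ where $t\le1$ or $|H|\ge h/2$,
which is still flat. Put $\nu=\max\{1-t,\,2|H|/h-1,\,0\}$ on $Z$.
Define $Y^+=Y^\flat$ outside $Z$, and inside $Z$ let $Y^+$ be the
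longer of the two parallel vectors $\pm V/(\Lambda r)$ and
$\nu Y^\flat$.

Where both are defined, write $V/(\Lambda r)=\pm vY^\flat$ with
$v\ge0$. Then $v\le Ch<1$ for $0\le t\le1$. Near the exit, and for
$|H|\ge h/2$, we have $v=|s_1|/r=e^{-\Lambda\theta}$. It follows that
$Y^+$ is continuous across the boundary of $Z$, and so it is Lipschitz
up to sign.

The map $Df$ preserves $V$ and multiplies $Y^\flat$ by $\lambda$,
while $\nu$ does not increase along orbits in $Z$. Together with
$v\le1$ on entry and $v\ge1$ after the exit, this gives $J^+\ge1$. On
$B^+$ we have $J^+=\lambda$. Near $\Sigma$ the field $Y^+$ is a
constant multiple of $V$, so tangency to $\partial M$ and the bound by
$C\rho^3$ follow from Lemma \ref{model}(b). Finally, on $B^+\cap B^-$
the fields $Y^+$ and $Y^-$ have slopes at most $1/10$ relative to two
orthogonal axes, so they are independent.
\end{proof}

It remains to construct the weights. We set
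\[
(\gamma,\gamma_1)=(\tfrac13,\tfrac14)\ \text{ for Theorem \ref{wall}},\qquad
(\gamma,\gamma_1)=(\tfrac17,\tfrac18)\ \text{ for Theorem \ref{free}}.
\]
Let $R\in\{T,T_1\}$, $R_c=\min\{R,\kappa^{-1/7}\}$, and
$l=\log(1/\kappa)$. Let $E_R$ be the union of the sets
$\{\rho\le C/R_c\}$ in (C), the strips $\{y\le C/R\}$ in (W), and the
discs of radius $C\sqrt\kappa$ about the saddles in (S), with $C$
large.

\begin{lemma}\label{weight}
There is a Lipschitz function $0\le W_R\le CR$ such that
\begin{equation}\label{grad}
\kappa\|\nabla W_R\|_\infty^2\le C(\kappa R^4+\kappa R_c^8+l^2)
\end{equation}
and
\begin{equation}\label{drop}
W_R-W_R\circ f\ge
\begin{cases}
c&\text{on }M\setminus(B^+\cup E_R),\\
-o(1)&\text{on }E_R,\\
-w(H)\one_{\{-3<t<-1,\ |H|<2h\}}&\text{on }B^+,
\end{cases}
\end{equation}
where $w\ge0$ and $\int_{-2h}^{2h}w\,dH\le C$.
\end{lemma}

\begin{proof}
We first find a function $\Gamma$ in each model which decreases at a
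definite rate away from a small set.

In (C), let $q=y-\eps xy\rho^{-2}$, which is homogeneous of degree
$3$. On $\{\rho=1\}$ we have
$b\cdot\nabla q\le-3x^2-2\eps y^2+C\eps|x|$, which is negative for a
small fixed $\eps$. Thus $b\cdot\nabla q\le-c\rho^4$,
$|q|\le C\rho^3$, and $|\nabla q|\le C$. The function
\[
\Gamma=\int_0^q(|s|+R_c^{-3})^{-4/3}ds
\]
satisfies $|\Gamma|\le3R_c$, $|\nabla\Gamma|\le CR_c^4$, and
$b\cdot\nabla\Gamma\le-c\min\{1,\rho R_c\}^4$.

In (W), let $q=y\cos px$, so that $b\cdot\nabla q\le-y^2$. Then
\[
\Gamma=\int_0^q(|s|+R^{-1})^{-2}ds
\]
satisfies $|\Gamma|\le R$, $|\nabla\Gamma|\le CR^2$, and
$b\cdot\nabla\Gamma\le-c\min\{1,yR\}^2$.

In (S), let
\[
\Gamma=-C_1l\int_0^x\frac{P}{P^2+\kappa}\,d\xi+P'(x)\log(y^2+\kappa),
\]
which is periodic in $x$ when $P=\sin px$. Then $|\Gamma|\le Cl^2$,
$|\nabla\Gamma|\le Cl/\sqrt\kappa$, and
\[
b\cdot\nabla\Gamma=-\frac{C_1lP^2}{P^2+\kappa}-\frac{2(P')^2y^2}{y^2+\kappa}
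+PP''\log(y^2+\kappa).
\]
If $|P|\ge\sqrt\kappa$ and $C_1$ is large, the first term dominates
the last, and the sum is at most $-c$. If $|P|<\sqrt\kappa$, the last
term is $o(1)$, and the second is at most $-c$ unless
$|y|<\sqrt\kappa$.

Add constants so that $0\le\Gamma\le CR$ in all cases. For
$|H|\le h_1$ the flow coordinates identify the model with the surface
also for four time units beyond the sections, so $\Gamma$ is defined
there. Let $0\le\chi\le1$ be Lipschitz, equal to $1$ on $[-1,1]$, and
supported in $[-2,2]$. Let $\zeta(s)=\min\{1,\max\{s,0\}\}$. Near each
cross put
\[
W_R=\zeta(t+2)\,\zeta(\theta+3)\,\chi(H/h)
\Bigl[\chi(RH)\,\Gamma+\bigl(1-\chi(2RH)\bigr)(\theta+3)\Bigr],
\]
and let $W_R=0$ elsewhere. The last term is present only for
$|H|\ge1/(2R)$. There $\theta\le CR^{1/2}$ and
$|\nabla\theta|\le C|\tau'|\le CR^{3/2}$, by Lemma \ref{model} and
\eqref{V0}. This gives $W_R\le CR$ and \eqref{grad}.

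To obtain \eqref{drop} we integrate $b\cdot\nabla W_R$ over one time
unit. Recall that $b\cdot\nabla H=0$ and $b\cdot\nabla\theta=-1$, and
note that at each point one of the two cutoffs inside the bracket
equals $1$. If the orbit starts outside $B^+$, the three outer cutoffs
remain equal to $1$. The quantities $\rho$, $y$, and the distance to a
saddle change by bounded factors in unit time, so the first two lines
of \eqref{drop} follow. If the orbit starts in $B^+$, the only
increasing factor is $\zeta(t+2)$. This gives the third line with
$w=C(R\one_{\{|H|\le2/R\}}+\tau(H))$, and $\tau$ is integrable.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{wall} and \ref{free}]
For Condition 2 we take $W^+=W_{T_1}$ and $E=E_{T_1}$. The right side
of \eqref{grad} is $O(\kappa^{-1/7})$ when $T_1=\kappa^{-1/4}$, and
$O(l^2)$ when $T_1=\kappa^{-1/8}$. It is thus $o(T_1)$. On the three
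parts of $E$, $|Y^\pm|^2$ is bounded by $CR_c^{-6}$, $CT_1^{-2}$, and
$C\kappa$, respectively. Here we used that $Y^\pm$ vanish at the
saddles and on walls of type (W). Each bound is at most
$C\kappa T_1^2$, since (W) occurs only when $T_1=\kappa^{-1/4}$. So
Condition 2 holds.

For Condition 3 we take $W=W_T$. Then the right side of \eqref{grad}
is $O(T)$. The trajectories of $Y^+$ through
$\{-3<t<-1,\ |H|<2h\}$ solve $dt/dH=m$ with $m$ Lipschitz and
$|m|\le C$. For small $h$ they cross the whole range $|H|<2h$ inside
$\{-4<t<0\}\subset B^+$. The embedding $H^1\subset L^\infty$ on each
of them gives
\[
\int_{\{-3<t<-1,\ |H|<2h\}}w(H)\phi^2\le
C\int_{B^+}\bigl(\phi^2+|Y^+\cdot\nabla\phi|^2\bigr).
\]
Next, each component of $E_T$ has width at most $C\sqrt{\kappa T}$ in
the $y$-direction. Indeed, the widths are of order $\kappa^{3/7}$,
$\kappa^{1/3}$, and $\kappa^{1/2}$ in (C), (W), and (S). Comparing
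$\phi$ on such a component with $\phi$ on a nearby disjoint translate
of it in $y$, we find
\[
\|\phi\|^2\le C\int_{M\setminus E_T}\phi^2+C\kappa T\|\nabla\phi\|^2.
\]
These two inequalities and \eqref{drop} give Condition 3. Theorem
\ref{main} now yields $\td\le C\kappa^{-\gamma}$.
\end{proof}

\section{Lower bounds}\label{s5}

Both lower bounds come from a nearly invariant test function $\xi$
with $\|\xi\|=1$, whose support has area $o(1)$. We take
$\phi_0=\xi-\bar\xi$, so that $\|\phi_0\|\le1$ and
$\langle\phi_0,\xi\rangle=1-o(1)$. By the energy identity,
\begin{equation}\label{en}
\kappa\int_0^t\|\nabla\phi\|\,ds\le\sqrt{\kappa t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{wall}(ii)]
Let $y$ be the distance to $\partial M$. Since $u=0$ on $\partial M$
and $\dv u=0$, the function $u\cdot\nabla y$ vanishes there together
with its normal derivative. Hence $|u\cdot\nabla y|\le Cy^2$. Let
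$T=\kappa^{-1/3}$, and let $\xi$ be a multiple of $(1-Ty)_+$. Then
$\|u\cdot\nabla\xi\|\le C/T$ and $\|\nabla\xi\|\le CT$. From
\[
\frac d{dt}\langle\phi,\xi\rangle=\langle\phi,u\cdot\nabla\xi\rangle
-\kappa\langle\nabla\phi,\nabla\xi\rangle
\]
and \eqref{en} we get
\begin{equation}\label{low}
\|\phi(t)\|\ge\langle\phi(t),\xi\rangle\ge1-o(1)-Ct/T-C\sqrt{t/T}.
\end{equation}
This exceeds $1/2$ for $t\le cT$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{free}]
Let $T=\kappa^{-1/7}$ and normalize the period to $1$. Some power
$f^k$ fixes the non-hyperbolic point and has, in suitable local
coordinates, a derivative which is either a rotation or
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let
$\xi_0$ be a smooth radial bump function. In the first case let $\xi$
be a multiple of $\xi_0(Tx,Ty)$, and in the second of
$\xi_0(T^2x,T^3y)$. In the second case $f^k$ changes $x$ by
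$O(T^{-3})$ and $y$ by $O(T^{-4})$ near the support. Thus in both
cases
\[
\|\xi\circ f^{-k}-\xi\|\le C/T,\qquad \|\nabla\xi\|\le CT^3.
\]
On each interval $[jk,(j+1)k]$ we test \eqref{eq} against
$\xi\circ\Phi_{t-jk}^{-1}$. Summing over $j$ and using \eqref{en} and
$\kappa T^6=1/T$, we obtain \eqref{low} for $t\in k\bbZ_+$. This
proves (ii). The flow constructed for (i) has non-hyperbolic fixed
points, namely those of type (C), which come from the overlaps of the
vertex and edge discs. This proves the lower bound in (i).
\end{proof}

\section{Rates for the porous medium equation}\label{s6}

Following \cite{KSZ}, we finally consider
\begin{equation}\label{pm}
\partial_t\phi+u\cdot\nabla\phi=\kappa\Delta(\phi^q),\qquad q>1,
\end{equation}
with Neumann boundary conditions and initial data satisfying
$0<a\le\phi_0\le a^{-1}$.

\begin{theorem}
Let $u$ be the flow from Theorem \ref{wall}{\rm (i)} and $\gamma=1/3$,
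or the flow from Theorem \ref{free}{\rm (i)} and $\gamma=1/7$. There
are $c,C>0$, depending only on $M$, $u$, $q$, and $a$, such that for
small $\kappa$ the solution of \eqref{pm} satisfies
\[
\|\phi(t)-\bar\phi_0\|\le Ce^{-c\kappa^\gamma t}\|\phi_0-\bar\phi_0\|.
\]
\end{theorem}

\begin{proof}
By the maximum principle, $q\phi^{q-1}$ stays between two positive
constants. Let $N\le C\kappa^{-\gamma}$ be an integer larger than
$\td(\kappa)$, and let
$X=\|\phi_0-\bar\phi_0\|^2-\|\phi(N)-\bar\phi_0\|^2$. The energy
identity gives $\kappa\int_0^N\|\nabla\phi\|^2dt\le CX$. If $\psi$
solves \eqref{eq} with the same initial datum, then
\[
\frac d{dt}\|\phi-\psi\|^2=-2\kappa\|\nabla(\phi-\psi)\|^2
-2\kappa\int(q\phi^{q-1}-1)\nabla\phi\cdot\nabla(\phi-\psi)\le C\kappa\|\nabla\phi\|^2.
\]
Hence $\|\phi(N)-\bar\phi_0\|\le\frac12\|\phi_0-\bar\phi_0\|+C\sqrt X$,
which forces $X\ge c\|\phi_0-\bar\phi_0\|^2$. Iterating over
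successive intervals of length $N$ proves the theorem.
\end{proof}

\end{document}
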